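\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Localisation of large perturbations in a traffic flow model,\\ and the exact condition for global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
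We determine which constant flows of the Aw-Rascle-Zhang model with relaxation are stable under localised perturbations of arbitrary size. Apart from the borderline case of the subcharacteristic condition, they are exactly the flows that carry no solitary travelling jam, and this amounts to an explicit inequality. When it holds, the perturbation is bounded pointwise by a Gaussian average of its initial size, and it converges to a Burgers diffusion wave in every $L^p$. The result applies to bounded entropy solutions, which may contain shocks and vacuum and may pass through linearly unstable densities.
\end{abstract}

\section{Introduction and main results}

\subsection{The model and its entropy solutions}

The Aw-Rascle-Zhang model \cite{AR,Zh} with relaxation \cite{Gr1} describes the density $\rho(x,t)\in[0,1)$ and the speed $u(x,t)$ of cars on a line by
\begin{equation}\label{arz}
\left\{\begin{array}{l}
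\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho w)+\partial_x(\rho uw)=\frac1\tau\rho\,(U(\rho)-u),
\end{array}\right.\qquad w:=u+h(\rho).
\end{equation}
Here $U$ is the equilibrium speed and $h$ is the pressure. Rescaling $x$ and $t$, we take $\tau=1$. We write
\[
f:=\rho U,\qquad W:=U+h,\qquad c(\rho):=\rho^2h'(\rho),\qquad R:=U(\rho)-u,\qquad \lambda:=u-\rho h'(\rho).
\]
The characteristic speeds are $\lambda$ and $u$. We assume throughout that $U\in C^3([0,1])$, $h\in C([0,1))\cap C^3((0,1))$, $h(0)=0$, $h(1^-)=+\infty$, and that the usual conditions (see \cite{SFKR})
\begin{equation}\label{hyp}
U'<0,\qquad f''<0,\qquad h'>0,\qquad (\rho h)''>0
\end{equation}
hold on $(0,1)$. Then $c'>0$, $c(1^-)=+\infty$, and $\rho h'(\rho)\to0$ as $\rho\to0$.

For $\rho_0\in(0,1)$ we set $u_0:=U(\rho_0)$, $w_0:=W(\rho_0)$ and $\lambda_*:=f'(\rho_0)$. We ask which constant flows $(\rho_0,u_0)$ recover from every localised perturbation, however large, and where the perturbation is in the meantime. Large perturbations produce shocks, so we work with weak solutions.

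\begin{definition}\label{def}
An \emph{entropy solution} is a pair $(\rho,u)\in L^\infty(\R\times\R^+)^2$ with $\rho\ge0$, $\|\rho\|_{L^\infty}<1$ and $(\rho,\rho u)\in C([0,\infty),L^1_{\rm loc})$, which satisfies the following in the sense of distributions.
\begin{itemize}
\item[(E1)] For all $G\in C^1(\R)$, $\ \partial_t(\rho G(w))+\partial_x(\rho uG(w))=\rho G'(w)R$.
\item[(E2)] For all $k\in\R$ and all open sets $\mathcal O$ with $\essinf_{\mathcal O\cap\{\rho>0\}}w>k$,
\[
\partial_t\eta_k^\pm+\partial_xq_k^\pm\le\pm\chi_k^\pm\frac{\rho R}{c(r)}\quad\text{in }\mathcal O,
\]
where $r:=h^{-1}(w-k)$, $\chi_k^\pm:=\mathbf 1_{\{\pm(r-\rho)>0\}}$, $\eta_k^\pm:=\pm\chi_k^\pm\left(1-\frac\rho r\right)$ and $q_k^\pm:=\pm\chi^\pm_k\left(k-\frac{\rho u}r\right)$.
\end{itemize}
On the vacuum $\{\rho=0\}$ we set $u=U(0)$ and $r=\frac12$ by convention.
\end{definition}

Where $\rho>0$ we have $u-k=h(r)-h(\rho)$, so $\eta_k^\pm$ measures the part of $u$ above or below $k$. These are the Kruzhkov type entropies of the system, see \cite{ADR}. Classical solutions are entropy solutions. So are piecewise smooth solutions without vacuum whose shocks satisfy the Lax condition.

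\subsection{Earlier work on constant flows}

A constant flow is linearly stable if the subcharacteristic condition $W'(\rho_0)>0$ holds, and linearly unstable if $W'(\rho_0)<0$. The nonlinear theory goes back to Liu \cite{Liu}. Chern \cite{Ch} proved that small, smooth and well localised perturbations converge, with rates, to a diffusion wave. For (\ref{arz}) and a perturbation of mass $m_0$, this wave is
\begin{equation}\label{theta}
\theta(x,t):=-\frac{2\nu}{f''(\rho_0)}\,\partial_x\log\left(1+\Big(e^{-\frac{f''(\rho_0)m_0}{2\nu}}-1\Big)\int_{-\infty}^{x-\lambda_*t}\frac{e^{-y^2/(4\nu t)}}{\sqrt{4\pi\nu t}}\,dy\right),
\end{equation}
with $\nu:=-\rho_0^2U'(\rho_0)W'(\rho_0)$. It solves $\partial_t\theta+\lambda_*\partial_x\theta+\frac12f''(\rho_0)\partial_x(\theta^2)=\nu\partial_x^2\theta$ with data $m_0\delta_0$. For general systems we refer to \cite{BHN,Sr} for small smooth solutions and to \cite{Da} for small $BV$ solutions.

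Our starting point is the following result of Ghoul, Masmoudi and Pacherie. We write the initial data as $(\rho_0+\rho_i,u_0+u_i)$.

\begin{theorem}[\cite{GMP}]\label{thGMP}
Let $U(\rho)=U_f(1-\rho)$ and $h'(\rho_0)>U_f$. If $(\rho_i,u_i)$ is small in $W^{2,1}\cap C^2$, the solution is global and classical, and $|\rho-\rho_0|+|u-u_0|$ is bounded by
\[
\frac K{\sqrt{1+t}}\int_\R e^{-a\frac{(x-\lambda_*t-y)^2}{1+t}}\sum_{j=0}^2\big(|\rho_i^{(j)}|+|u_i^{(j)}|\big)(y)\,dy
\]
plus a term that decays exponentially in time. Derivatives up to order two obey similar bounds.
\end{theorem}

The large data results we know of assume the subcharacteristic condition on the whole range of the solution. This is the case for the semilinear Jin-Xin system \cite{Na,LN}, and for the work on existence and on the limit $\tau\to0$ for (\ref{arz}) in \cite{Gr1,GLB}. Li \cite{Li} treats the large time behaviour in the degenerate case $W'\equiv0$, where there is no diffusion.

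Traffic models, however, are usually chosen to have a band of unstable densities. The band produces travelling waves with shocks, called jamitons \cite{Gr2,FKNRS,SFKR}. Simulations and formal analyses of related models \cite{KK,HM} also show \emph{metastable} flows, which are linearly stable but break down under a large enough perturbation. To our knowledge, the boundary between stable and metastable flows has not been determined rigorously for (\ref{arz}), and Theorem \ref{thGMP} has no counterpart for large or discontinuous solutions.

\subsection{The nonlinear stability for large perturbations}

The relevant quantity is
\begin{equation}\label{Delta}
\Delta(\rho,\rho_0):=\rho h'(\rho)+\rho_0\frac{U(\rho)-U(\rho_0)}{\rho-\rho_0}=\frac{f(\rho)-f(\rho_0)}{\rho-\rho_0}-\big(U(\rho)-\rho h'(\rho)\big).
\end{equation}
It compares the speed of the equilibrium shock between $\rho_0$ and $\rho$ with the slow characteristic speed at $\rho$. It extends continuously to the diagonal, where $\Delta(\rho_0,\rho_0)=\rho_0W'(\rho_0)$. We measure the perturbation and its initial envelope by
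\[
E:=|\rho-\rho_0|+|u-u_0|,\qquad \omega(x):=\esssup_{|y-x|\le1}\big(|\rho_i|+|u_i|\big)(y).
\]

\begin{theorem}\label{main}
Let $0<\rho_0<\bar\rho<1$ and suppose that
\begin{equation}\label{cond}
\Delta(\rho,\rho_0)>0\quad\text{for all }\rho\in[\rho_0,\bar\rho].
\end{equation}
For all $\bar u,A>0$ there exist $a,K>0$, with $a$ independent of $A$, such that the following holds. Every entropy solution with $\rho\le\bar\rho$, $|u|\le\bar u$ and $\|\omega\|_{L^1}\le A$ satisfies
\begin{equation}\label{loc}
|\rho(x,t)-\rho_0|+|u(x,t)-u_0|\le\frac K{\sqrt{1+t}}\int_\R e^{-a\frac{(x-\lambda_*t-y)^2}{1+t}}\omega(y)\,dy
\end{equation}
for all $t\ge0$ and almost all $x$. Moreover, with $m_0=\int_\R\rho_i$ in (\ref{theta}), for all $p\in[1,\infty]$,
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\frac12-\frac1{2p}}\Big(\|(\rho-\rho_0-\theta)(\cdot,t)\|_{L^p}+\|(u-u_0-U'(\rho_0)\theta)(\cdot,t)\|_{L^p}\Big)=0.
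\end{equation}
\end{theorem}

Some comments are in order.
\begin{itemize}
\item No smallness or smoothness is assumed. We have $\omega\in L^1$ for every perturbation in $L^1\cap BV$ and for every bounded perturbation with compact support. The constants depend on the solution only through $\bar\rho$, $\bar u$ and $A$, so they are uniform in the distance between several bumps.
\item Condition (\ref{cond}) does not imply that $W'>0$ on the range of the solution. The perturbation may enter an unstable band and form jams there. The theorem says that all of them dissolve.
\item By (\ref{conv}), the rate in (\ref{loc}) is optimal when $m_0\ne0$. Because of shocks, the bounds on derivatives in Theorem \ref{thGMP} have no analogue here.
\item If $W'(\rho_0)>0$, then (\ref{cond}) holds for $\bar\rho$ close to $\rho_0$. By Lemma \ref{box} below, the theorem therefore applies at every such $\rho_0$ to perturbations that are small in $L^\infty$, whatever the value of $A$.
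\end{itemize}

\subsection{The criterion for global stability}

Condition (\ref{cond}) cannot be improved.

\begin{theorem}\label{sharp}
Let $\rho_0\in(0,1)$ with $W'(\rho_0)\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta(\rho,\rho_0)>0$ for all $\rho\in[\rho_0,1)$.
\item[(ii)] Every entropy solution with $\omega\in L^1$ satisfies (\ref{loc}) for some $a,K>0$.
\item[(iii)] Every entropy solution with $\omega\in L^1$ converges uniformly to $(\rho_0,u_0)$.
\item[(iv)] No entropy solution with $\omega\in L^1$ is a nonconstant travelling wave.
\end{itemize}
If $W'(\rho_0)>0$ and (i) fails, let $\rho_S$ be the smallest zero of $\Delta(\cdot,\rho_0)$ in $(\rho_0,1)$. Then every entropy solution with $\omega\in L^1$ satisfies either (\ref{conv}) or $\limsup_{t\to\infty}\|\rho(\cdot,t)\|_{L^\infty}\ge\rho_S$.
\end{theorem}

For the speed law of \cite{GMP} we have $\Delta(\rho,\rho_0)=\rho h'(\rho)-\rho_0U_f$, which gives the following.

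\begin{corollary}
Let $U(\rho)=U_f(1-\rho)$ and let $\rho h'(\rho)$ be nondecreasing, for instance $h(\rho)=\beta\big(\frac\rho{1-\rho}\big)^\gamma$ with $\beta,\gamma>0$. If $h'(\rho_0)>U_f$, then (\ref{loc}) and (\ref{conv}) hold for every entropy solution with $\omega\in L^1$.
\end{corollary}

For these models, linear stability thus implies global stability. Other models do have metastable flows. For $U=1-\rho^2$, $h=\frac1{200}\sqrt{\rho/(1-\rho)}$ and $\rho_0=0.01$, one finds $\Delta(\rho_0,\rho_0)>0>\Delta(0.16,\rho_0)$.

The theorems hold for any entropy solution and do not use uniqueness. We complement them with an existence result for large data.

\begin{proposition}\label{exist}
Suppose that $|U'|/h'$ is bounded near $\rho=0$. For all bounded Lipschitz initial data with $0<\inf\rho(\cdot,0)\le\sup\rho(\cdot,0)<1$ there is an entropy solution. It satisfies $\rho\le\bar\rho<1$ and $|u|\le\bar u$, where $\bar\rho$ and $\bar u$ depend on the data only through $\sup\rho(\cdot,0)$ and $\sup|u(\cdot,0)|$.
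\end{proposition}

We do not treat the borderline case $W'(\rho_0)=0$, nor existence for general data with vacuum.

\subsection{Outline of the proofs}

We do not linearise. Let $Y$ be the displacement of a car from the position it would have in the constant flow. The main observation is that
\[
Z=Y+u-u_0\quad\text{and}\quad P=Y+w-w_0
\]
formally satisfy $P-Z=h(\rho)-h(\rho_0)$ and
\[
(\partial_t+\lambda\partial_x)Z=\frac{\rho-\rho_0}{\rho_0}\Delta(\rho,\rho_0),\qquad(\partial_t+u\partial_x)P=U(\rho)-U(\rho_0).
\]
Under (\ref{cond}), the smaller of $Z$ and $P$ is therefore nondecreasing along its characteristic, even in the unstable band. Adding a multiple of the speed to the position to gain monotonicity is a known device for damped chains of particles \cite{FIM}.

Section \ref{s2} makes such arguments rigorous for entropy solutions, by extending the method of invariant regions \cite{CCS} to regions that depend on $(x,t)$. Section \ref{s3} deduces Gaussian bounds on $Z$ and $P$, of which only the lower one is available for large solutions.

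In Section \ref{s4}, this lower bound and the concavity of $f$ give decay in $L^2$ on average. An iteration of De Giorgi type then makes the perturbation uniformly small. Such iterations were introduced for scalar conservation laws by Silvestre \cite{Si}. Ours is driven by an interaction functional in the manner of Bony \cite{Bo}; see also \cite{AMT}.

Section \ref{s5} adapts Bernstein's gradient estimate, which gains the factor $t^{-1/2}$ in passing from $Y$ to $(\rho,u)$. Theorem \ref{main} is proved in Section \ref{s6}, Theorem \ref{sharp} in Section \ref{s7} and Proposition \ref{exist} in Section \ref{s8}.

\section{A comparison principle for entropy solutions}\label{s2}

In Sections \ref{s2} to \ref{s6} we fix a solution as in Theorem \ref{main}. Note that $|u_0|\le\bar u$. Constants $C$ depend on $U,h,\rho_0,\bar\rho,\bar u$, and constants $K$ may also depend on $A$. By the continuity in time, pointwise bounds hold for every $t$ and almost every $x$. By (\ref{cond}) there is $\delta_0\in(0,\min(\rho_0,\bar\rho-\rho_0))$ such that
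\begin{equation}\label{open}
\Delta(\rho,\rho_1)>0\quad\text{for }|\rho_1-\rho_0|\le\delta_0,\ \rho\in[\rho_0-\delta_0,\bar\rho].
\end{equation}
The proofs of this section use only $W'(\rho_0)>0$.

If $r$ ranges in a compact subset of $(0,1)$ and $\rho\in[0,\bar\rho]$, then, with constants depending on that subset,
\begin{equation}\label{lip}
|h(\rho)-h(r)|\simeq|\rho-r|,\qquad|c(\rho)-c(r)|\lesssim|\rho-r|.
\end{equation}
Let $\tilde h(\rho):=\rho h(\rho)$. Where $\rho>0$ and $\eta_k^\pm>0$ we have
\begin{equation}\label{speed}
\frac{q_k^\pm}{\eta_k^\pm}=\frac{rk-\rho u}{r-\rho}=w-\int_0^1\tilde h'(\rho+s(r-\rho))\,ds,
\end{equation}
while $(\eta_k^+,q_k^+)=(1,k)$ and $(\eta_k^-,q_k^-)=(0,0)$ on the vacuum. We can thus fix $\Lambda\in[\bar u,C]$ such that $|q_k^-|\le\Lambda\eta_k^-$ for all $k$, and $|q_k^+|\le\Lambda\eta_k^+$ for $|k|\le\bar u+1$. A \emph{trapezoid} is a set
\[
\cT=\{t_1\le t\le t_2,\ |x-x_0|\le1+\Lambda(t_2-t)\}.
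\]

For expressions $\Psi(x,t,u)$ and $\Psi(x,t,w)$ that are Lipschitz in $(x,t)$ and smooth in the last variable, we define respectively
\[
D_1\Psi:=\partial_t\Psi+\lambda\partial_x\Psi+R\,\partial_u\Psi,\qquad D_2\Psi:=\partial_t\Psi+u\partial_x\Psi+R\,\partial_w\Psi.
\]
These are bounded functions, in which the solution is not differentiated. For a smooth solution they are the derivatives along the two characteristics.

\subsection{Entropy inequalities with variable levels}

\begin{lemma}\label{var}
Let $k,m$ be Lipschitz functions of $(x,t)$. On any open set where $w-k$ is bounded below on $\{\rho>0\}$ by a positive constant,
\begin{equation}\label{vark}
\partial_t\eta_k^\pm+\partial_xq_k^\pm\le\pm\chi_k^\pm\left(\frac\rho{c(r)}D_1(u-k)+\Big(1-\frac{c(\rho)}{c(r)}\Big)\partial_xk\right).
\end{equation}
On any open set, $\pi^\pm_m:=\rho\,(\pm(w-m))_+$ satisfies
\begin{equation}\label{varm}
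\partial_t\pi_m^\pm+\partial_x(u\pi_m^\pm)=\pm\rho\,\mathbf 1_{\{\pm(w-m)>0\}}D_2(w-m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a test function and $\phi_\eps$ a mollifier supported in $\pm(0,\eps)$. For small $\eps$ we may test (E2) at the constant level $\kappa$ against $\varphi\,\phi_\eps(\kappa-k(x,t))$. We integrate in $\kappa$, and integrate the terms containing $\phi_\eps'$ by parts, using
\[
\partial_\kappa\eta_\kappa^\pm=\mp\chi_\kappa^\pm\frac\rho{c(r)},\qquad\partial_\kappa q_\kappa^\pm=\pm\chi_\kappa^\pm\Big(1-\frac{\rho u}{c(r)}\Big).
\]
By the choice of support, $\chi_\kappa^\pm\to\chi_k^\pm$ pointwise as $\eps\to0$. We obtain
\[
\partial_t\eta_k^\pm+\partial_xq_k^\pm\le\pm\chi_k^\pm\Big(\frac\rho{c(r)}(R-\partial_tk-u\partial_xk)+\partial_xk\Big),
\]
which is (\ref{vark}) because $\rho u=\rho\lambda+c(\rho)$. The same argument, applied to (E1) with $G(w-\kappa)$, gives
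\[
\partial_t(\rho G(w-m))+\partial_x(\rho uG(w-m))=\rho G'(w-m)D_2(w-m).
\]
We then approximate $(\pm s)_+$ by smooth functions $G$ with $G'\to\pm\mathbf 1_{\{\pm s>0\}}$ boundedly.
\end{proof}

\begin{lemma}\label{comp}
Let $\cT$ be a trapezoid and let $\Sigma=\{-\}$ or $\Sigma=\{-,+\}$. For $\pm\in\Sigma$, let $k^\pm,m^\pm$ be Lipschitz functions on $\cT$ with $m^->k^\pm$. If $+\in\Sigma$, assume also $|k^+|\le\bar u+1$. Define
\[
d:=\sum_{\pm\in\Sigma}(\pm(u-k^\pm))_++(\pm(w-m^\pm))_+,
\]
except that $d:=0$ on the vacuum if $\Sigma=\{-\}$. Suppose that for some constant $B$, almost everywhere on $\{\rho>0\}$,
\begin{equation}\label{nagumo}
\begin{aligned}
\pm D_1(u-k^\pm)&\le Bd&&\text{where }\pm(u-k^\pm)>0,\\
\pm D_2(w-m^\pm)&\le Bd&&\text{where }\pm(w-m^\pm)>0.
\end{aligned}
\end{equation}
If $d=0$ on the base of $\cT$, then $d=0$ in $\cT$.
\end{lemma}

\begin{proof}
Suppose that $d=0$ on the section $t=t'$. We apply (\ref{varm}) with the level $m^--B'(t-t')$, where $B'$ is so large that the right side is nonpositive. Integrating over $\cT$ gives $w\ge m^--B'(t-t')$ on $\{\rho>0\}$. Hence there is $\delta>0$, independent of $t'$, such that $w\ge k^\pm+\delta$ on $\{\rho>0\}$ for $t'\le t\le t'+\delta$. During that time (\ref{vark}) applies, and $r$ stays in a compact subset of $(0,1)$.

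Let $\eta:=\sum_{\pm\in\Sigma}(\eta_{k^\pm}^\pm+\pi_{m^\pm}^\pm)$ and let $q$ be the sum of the corresponding fluxes. Then $|q|\le\Lambda\eta$, and $\eta=0$ if and only if $d=0$. By (\ref{lip}), $\rho d\lesssim\eta$ and $\chi^\pm_{k^\pm}|c(r)-c(\rho)|\lesssim\eta$. Lemma \ref{var} and (\ref{nagumo}) therefore give $\partial_t\eta+\partial_xq\le B''\eta$. By Gronwall's lemma, $\eta=0$ in $\cT$ up to the time $t'+\delta$. We conclude in finitely many steps.
\end{proof}

The left sides of (\ref{nagumo}) are bounded, so (\ref{nagumo}) only has to be checked where $d$ is small.

\subsection{A neighbourhood of the constant flow}

Since $W'(\rho_0)>0$, we can define near $w_0$ the decreasing function $z(w):=U(W^{-1}(w))$. As a function of $(u,w)$, $R=U(h^{-1}(w-u))-u$ vanishes when $u=z(w)$, and $\partial_uR=-W'/h'<0$. So near $(u_0,w_0)$,
\begin{equation}\label{ab}
D_1u=R=\alpha\,(z-u),\qquad D_2z=z'R=\beta\,(u-z),
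\end{equation}
where $\alpha,\beta$ are positive $C^1$ functions of $(u,w)$. At the equilibrium of density $\rho_1$,
\begin{equation}\label{ab1}
\alpha=W'(\rho_1)/h'(\rho_1),\qquad\beta=-U'(\rho_1)/h'(\rho_1).
\end{equation}
Let $\cB_\eps:=\{(u,w):|u-u_0|\le\eps,\ |z(w)-u_0|\le\eps\}$. We fix $\eps_0\le\frac12$ so small that (\ref{ab}), $w>u$ and $|\rho-\rho_0|\le\delta_0$ hold on the rectangle $\cB_{2\eps_0}=:J_1\times J_2$. Two more smallness conditions, depending only on $U,h,\rho_0$, are imposed in Section \ref{s5}.

\begin{lemma}\label{box}
Let $\eps\le\eps_0$. If $(u,w)\in\cB_\eps$ on the base of a trapezoid, the same holds in the trapezoid. Moreover,
\begin{equation}\label{crude}
E(x,t)\le C\int_{|y-x|\le\Lambda t+2}\omega(y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{comp} with $k^\pm=u_0\pm\eps$ and $m^\mp=z^{-1}(k^\pm)$. Outside $\cB_{2\eps_0}$, $d$ is bounded below. Inside, (\ref{ab}) gives $R\le C(m^--w)_+$ where $u>k^+$, and $R\le C(k^--u)_+$ where $w>m^+$. The other two cases are symmetric.

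It follows that $\sup_\cT E\le C\sup_{\rm base}E$. Indeed, this is the first assertion if the right side is small, and otherwise it holds because $E$ is bounded. Since $E(y,0)\le\frac12\int_{y-1}^{y+1}\omega$, we get (\ref{crude}).
\end{proof}

\begin{lemma}\label{comp2}
If $(u,w)\in\cB_{\eps_0}$ in $\cT$, then Lemma \ref{comp} holds for arbitrary Lipschitz levels, and also for $\Sigma=\{+\}$. In this case $\cT$ may be replaced by a parallelogram with horizontal bases, provided that $d=0$ near its lateral sides.
\end{lemma}

\begin{proof}
We truncate $k^\pm$ to $J_1$ and $m^\pm$ to $J_2$, and take the endpoints of these intervals for the missing levels. The side conditions of Lemma \ref{comp} then hold, and (\ref{vark}) applies at all times. At points where a violated level has been truncated, the new $d$ is bounded below. At the other points, $d$ and the violated levels are unchanged. So (\ref{nagumo}) still holds. In a parallelogram, the Gronwall argument has no lateral flux.
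\end{proof}

\section{Estimates on the displacement of the cars}\label{s3}

\subsection{The equations on $Z$ and $P$}

Let $N$ be the Lipschitz function with $\partial_xN=\rho$, $\partial_tN=-\rho u$ and $N(0,0)=0$. It labels the cars. For $\rho_1\in(0,1)$ we define
\[
Y_1:=x-\frac N{\rho_1}-U(\rho_1)t,\qquad Z_1:=Y_1+u-U(\rho_1),\qquad P_1:=Y_1+w-W(\rho_1).
\]
We write $Y,Z,P$ when $\rho_1=\rho_0$.

\begin{lemma}\label{ident}
We have $P_1-Z_1=h(\rho)-h(\rho_1)$, $D_2P_1=U(\rho)-U(\rho_1)$ and $D_1Z_1=\Gamma(\rho,\rho_1)$, where
\[
\Gamma(\rho,\rho_1):=U(\rho)-U(\rho_1)-\rho h'(\rho)+\frac{c(\rho)}{\rho_1}=\frac{\rho-\rho_1}{\rho_1}\Delta(\rho,\rho_1).
\]
\end{lemma}

\begin{proof}
This follows from $D_1N=-c(\rho)$, $D_2N=0$, $D_1x=\lambda$, $D_2x=u$ and $D_1u=D_2w=R$.
\end{proof}

We set $b_0:=u_0-\lambda_*=-\rho_0U'(\rho_0)$, $\ell_0:=\rho_0h'(\rho_0)$ and
\[
\xi:=\frac N{\rho_0}+b_0t=x-\lambda_*t-Y,\quad\text{so that}\quad D_1\xi=b_0-\frac{c(\rho)}{\rho_0},\quad D_2\xi=b_0.
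\]
Let $Y_i(x):=Y(x,0)=-\frac1{\rho_0}\int_0^x\rho_i$. We have $|\partial_xY|+|\partial_tY|+|w-w_0|\le CE$. Given $T_0\ge0$, (\ref{crude}) shows for $t\le T_0$ that $|Y-Y_i(x)|+E\le K\int_{|y-x|\le K}\omega$, with $K$ depending also on $T_0$. In particular $|x-\xi|\le K$. Hence there is $K_1$, depending on $A$ and $T_0$, such that for all $\xi_0\in\R$ and $t\le T_0$,
\begin{equation}\label{start}
|Y-Y_i(\xi_0)|+|Z-Y_i(\xi_0)|+|P-Y_i(\xi_0)|\le K_1\int_{|y-\xi_0|\le|\xi-\xi_0|+K_1}\omega(y)\,dy.
\end{equation}

\subsection{Construction of barriers}

\begin{lemma}\label{barrier}
There are $C_0,\kappa_0>0$, independent of $A$ and with $\ell_0\kappa_0\le\frac12$, such that the following holds. Let $\varpi\ne0$ be a finite positive measure on $[-\kappa_0,\kappa_0]$ and let $s=\pm1$. With $'=\partial_\xi$, define
\[
\psi(\xi,t):=\log\int e^{\kappa\xi+C_0\kappa^2t}\,d\varpi(\kappa),\qquad\tilde Z:=Z-s\psi,\qquad\tilde P:=P-s(\psi-\ell_0\psi').
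\]
Then $\tilde P-\tilde Z=h(\rho)-h(\hat\rho)$ for a function $\hat\rho$ with $|\hat\rho-\rho_0|\le\delta_0$. The inequalities
\begin{equation}\label{coop}
sD_1\tilde Z\le C\big(s(\tilde P-\tilde Z)\big)_+,\qquad sD_2\tilde P\le C\big(s(\tilde Z-\tilde P)\big)_+
\end{equation}
hold almost everywhere if $s=-1$, and almost everywhere on $\{(u,w)\in\cB_{\eps_0}\}$ if $s=1$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average with respect to $e^{\kappa\xi+C_0\kappa^2t}d\varpi$, and let $V:=\langle\kappa^2\rangle$. Then
\[
\partial_t\psi=C_0V,\qquad\psi'=\langle\kappa\rangle,\qquad\psi''=V-\langle\kappa\rangle^2,\qquad\partial_t\psi'=C_0\big(\langle\kappa^3\rangle-\langle\kappa\rangle V\big).
\]
If $C_0\kappa_0\le1$, it follows that $\psi'^2+|\psi''|+|\partial_t\psi'|\le4V$. For small $\kappa_0$ we define $\hat\rho$ by $h(\hat\rho)=h(\rho_0)-s\ell_0\psi'$. Then $\hat\rho=\rho_0(1-s\psi')+O(V)$, so that
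\[
U(\hat\rho)=u_0+sb_0\psi'+O(V),\qquad\frac1{\hat\rho}=\frac{1+s\psi'}{\rho_0}+O(V).
\]
By Lemma \ref{ident},
\begin{align*}
D_1\tilde Z&=\Gamma(\rho,\rho_0)-s\Big(b_0-\frac{c(\rho)}{\rho_0}\Big)\psi'-sC_0V=\Gamma(\rho,\hat\rho)-sC_0V+O(V),\\
D_2\tilde P&=U(\rho)-u_0-sb_0\psi'-sC_0V+O(V)=U(\rho)-U(\hat\rho)-sC_0V+O(V).
\end{align*}
The errors are uniform in $C_0$. We take $C_0$ large and then $\kappa_0$ small, and obtain
\[
sD_1\tilde Z\le s\Gamma(\rho,\hat\rho),\qquad sD_2\tilde P\le s(U(\rho)-U(\hat\rho)).
\]
By (\ref{lip}), both right sides are $O(|\tilde P-\tilde Z|)$. The second has the sign of $s(\tilde Z-\tilde P)$, because $U$ is decreasing. Finally, suppose that $s(\tilde P-\tilde Z)\le0$, that is $s(\rho-\hat\rho)\le0$. In both cases of the statement we then have $\rho\ge\rho_0-\delta_0$, and (\ref{open}) gives $s\Gamma(\rho,\hat\rho)\le0$.
\end{proof}

\subsection{Gaussian bounds}

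We use the notation
\[
F_a(\xi,t):=\int_\R e^{-a\frac{(\xi-y)^2}{1+t}}\omega(y)\,dy\le A.
\]

\begin{proposition}\label{gauss}
There is $a>0$, independent of $A$, such that the following holds.
\begin{itemize}
\item[(i)] On $\{\rho>0\}$, $\ \min(Z,P)\ge Y_i(\xi)-KF_a(\xi,t)$.
\item[(ii)] If $(u,w)\in\cB_{\eps_0}$ for $t\ge T_0$, then $\max(Z,P)\le Y_i(\xi)+KF_a(\xi,t)$ for $t\ge T_0$, with $K$ depending also on $T_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $s=-1$ and $T_0=0$ in case (i), and $s=1$ in case (ii). Let $T\ge T_0$, let $x_0$ be a Lebesgue point of $(\rho,\rho u)(\cdot,T)$, and set $\xi_0:=\xi(x_0,T)$ and $y_0:=Y_i(\xi_0)$. Let $\cT$ be the trapezoid centred at $x_0$ between the times $T_0$ and $T$. On it $|\xi-\xi_0|\le C_1(1+T)$, with $C_1$ independent of $A$. With $K_1$ as in (\ref{start}), let
\[
\eps:=\min\Big(\frac{\kappa_0}{C_1},\frac1{2C_0}\Big),\qquad\delta_y:=(|y-\xi_0|-K_1)_+,\qquad\kappa_y:=\frac{\eps\delta_y}{1+T}.
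\]
Lemma \ref{barrier} applies to $\psi=\log\Phi$, where
\[
\Phi(\xi,t):=1+K_2\int_{\delta_y\le C_1(1+T)}2\cosh\big(\kappa_y(\xi-\xi_0)\big)\,e^{C_0\kappa_y^2t-\kappa_y\delta_y}\,\omega(y)\,dy.
\]
We have $|\psi'|\le\kappa_0(\Phi-1)/\Phi\le\kappa_0\psi$, and so $\psi/2\le\psi-\ell_0\psi'\le2\psi$.

On the base of $\cT$ we have $\Phi\ge1+K_2\Omega$, where $\Omega\in[0,A]$ is the integral in (\ref{start}). We choose $K_2$ with $\log(1+K_2A)=2K_1A$. By concavity of the logarithm, $\psi\ge2K_1\Omega$. Thus, on the base,
\begin{equation}\label{constr}
s(\tilde Z-y_0)\le0,\qquad s(\tilde P-y_0)\le0.
\end{equation}
We can write $\tilde Z-y_0=u-k$ and $\tilde P-y_0=w-m$, with $k,m$ Lipschitz and $m-k=h(\hat\rho)>0$. Where $s(\tilde Z-y_0)>0$, we have $(s(\tilde P-\tilde Z))_+\le(s(\tilde P-y_0))_+$. The same holds with $\tilde Z$ and $\tilde P$ exchanged. So (\ref{coop}) implies (\ref{nagumo}). By Lemma \ref{comp} or Lemma \ref{comp2}, (\ref{constr}) holds in $\cT\cap\{\rho>0\}$.

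We evaluate (\ref{constr}) at $(x_0,T)$. Since $(y-\xi_0)^2\le2\delta_y^2+2K_1^2$,
\[
\psi(\xi_0,T)\le\Phi(\xi_0,T)-1\le2K_2\int_\R e^{-\frac{\eps\delta_y^2}{2(1+T)}}\omega(y)\,dy\le KF_{\eps/4}(\xi_0,T).\qedhere
\]
\end{proof}

\section{Large perturbations become small}\label{s4}

\subsection{Decay on average}

\begin{lemma}\label{L2}
For all $T\ge0$, $\ \int_0^T\!\int_\R E^2\,dx\,dt\le K\sqrt{1+T}$.
\end{lemma}

\begin{proof}
Let $Q(\rho):=f(\rho_0)+\lambda_*(\rho-\rho_0)-f(\rho)$. By (\ref{hyp}), $Q\ge(\rho-\rho_0)^2/C$. Since $Y$ is Lipschitz, (\ref{arz}) gives
\[
\partial_t(\rho P)+\partial_x(\rho uP)=\rho\,(U(\rho)-u_0)=-Q+b_0\rho_0\,\partial_xY.
\]
We test this against $\varphi(\xi)$, with $\varphi\in C^1_c(\R,[0,1])$, and use $D_2\xi=b_0$ and $\rho_0\partial_x\xi=\rho$. For every $t$, the map $\xi(\cdot,t)$ is Lipschitz, nondecreasing and onto. Thus $\int\rho\,g(\xi)\,dx=\rho_0\int g$ for continuous integrable $g$, and $\int\rho\,Y_i(\xi)\varphi(\xi)\,dx$ is constant in time. We obtain
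\[
\int_0^T\!\!\int Q\,\varphi(\xi)=-\left[\int\rho\,\big(P-Y_i(\xi)\big)\varphi(\xi)\,dx\right]_{t=0}^{t=T}+b_0\int_0^T\!\!\int\rho\,(w-w_0)\,\varphi'(\xi).
\]
By (\ref{start}) at $t=0$ and Proposition \ref{gauss}(i) at $t=T$, the first term on the right is at most
\[
K\int_\R\big(F_a(\xi,0)+F_a(\xi,T)\big)\,d\xi\le K\sqrt{1+T}.
\]
We take $\varphi=\varphi_0(\cdot/n)$ with $\varphi_0=1$ near $0$. By (\ref{crude}), the last term tends to $0$ as $n\to\infty$. Hence $\int_0^T\!\int(\rho-\rho_0)^2\le K\sqrt{1+T}$.

Next, $R=W(\rho)-w$, so (E1) gives
\[
\partial_t\big(\rho(w-w_0)^2\big)+\partial_x\big(\rho u(w-w_0)^2\big)\le-\rho(w-w_0)^2+C(\rho-\rho_0)^2.
\]
All terms are integrable in $x$ by (\ref{crude}). Thus $\int_0^T\!\int\rho(w-w_0)^2\le K\sqrt{1+T}$. We conclude with $E^2\le C(\rho-\rho_0)^2+C\rho(w-w_0)^2$.
\end{proof}

\subsection{From integral to pointwise bounds}

\begin{lemma}\label{inter}
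Let $(\eta,q)$ and $(\tilde\eta,\tilde q)$ be bounded and compactly supported in $\R^2$, with $\eta,\tilde\eta\ge0$. Suppose that $\mu:=\partial_t\eta+\partial_xq$ and $\tilde\mu:=\partial_t\tilde\eta+\partial_x\tilde q$ are bounded above by a nonnegative $g\in L^1(\R^2)$. Then
\[
\Big|\iint(\eta\tilde q-q\tilde\eta)\Big|\le4\|g\|_{L^1}^2.
\]
\end{lemma}

\begin{proof}
After mollification, we may assume that all functions are smooth. Since $\iint\mu=0$, we have $\|\mu\|_{L^1}\le2\|g\|_{L^1}$. Also $\int\eta(x,t)\,dx\le\|g\|_{L^1}$ for all $t$. The same bounds hold for $\tilde\mu$ and $\tilde\eta$. It remains to integrate in time the identity
\[
\frac d{dt}\iint_{x<y}\eta(x)\tilde\eta(y)=\int(\eta\tilde q-q\tilde\eta)\,dx+\iint_{x<y}\big(\mu(x)\tilde\eta(y)+\eta(x)\tilde\mu(y)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{DG}
Given $0<\eps\le\gamma\le1$, there is $\delta_1>0$ such that the following holds. Let $S\subset\R\times\R^+$ be an open square of side $2$. If $w\ge u_0+2\gamma$ on $S\cap\{\rho>0\}$ and $\iint_SE\le\delta_1$, then $\rho>0$ and $|u-u_0|\le\eps$ on the concentric square of side $1$.
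\end{lemma}

\begin{proof}
Here $C$ may depend on $\eps$ and $\gamma$. Fix a sign $\pm$ and let $k_j:=u_0\pm\eps(1-2^{-j})$. Write $r_j,\chi_j,\eta_j,q_j$ for the quantities of (E2) with this sign at the level $k_j$. The inequalities (E2) hold in $S$, the $r_j$ lie in a compact subset of $(0,1)$, and $\eta_{j+1}\le\eta_j\le\eta_0\le CE$. We claim that
\begin{equation}\label{gain}
\chi_{j+1}\le C2^j\eta_j,\qquad\eta_{j+1}\le\pm C4^j(\eta_jq_{j+1}-q_j\eta_{j+1}).
\end{equation}
On the vacuum this follows from $(\eta_k^+,q_k^+)=(1,k)$ and $\eta^-_k=q^-_k=0$. Where $\rho>0$, we have $\pm(r_j-r_{j+1})\ge2^{-j}/C$, which gives the first inequality. The derivative in $r$ of the right side of (\ref{speed}) is at most
\[
-\int_{1/2}^1s\,\tilde h''(\rho+s(r-\rho))\,ds\le-\frac1C.
\]
So $\pm(q_{j+1}/\eta_{j+1}-q_j/\eta_j)\ge2^{-j}/C$ where $\eta_{j+1}>0$. Together with the first inequality, this gives the second.

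Let $S_j$ be the concentric square of side $1+2^{-j}$, and let $I_j:=\iint_{S_j}\eta_j$. Take cutoffs $\varphi_j\in C_c^\infty(S_j,[0,1])$, equal to $1$ on $S_{j+1}$, with $|\nabla\varphi_j|\le C2^j$. For $j\ge1$ and $i\in\{j,j+1\}$, (E2) and (\ref{gain}) give
\[
\partial_t(\varphi_j\eta_i)+\partial_x(\varphi_jq_i)\le C(2^j\eta_j+\chi_j)\mathbf 1_{S_j}\le C2^j\eta_{j-1}\mathbf 1_{S_{j-1}}.
\]
By Lemma \ref{inter} and (\ref{gain}), $I_{j+1}\le C16^jI_{j-1}^2$. Since $I_0\le C\delta_1$, this implies $I_{2j}\to0$ if $\delta_1$ is small. Hence $\eta^\pm_{u_0\pm\eps}=0$ on the square of side $1$, for both signs.
\end{proof}

\subsection{Entering the invariant rectangle}

\begin{proposition}\label{enter}
There is $T_0\le K$ such that $(u,w)\in\cB_{\eps_0}$ for all $t\ge T_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choice of the constants.

Since $U(0)>u_0$ and $h>0$ on $(0,1)$, there are $n\ge1$ and $\gamma\in(0,1]$ such that
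\begin{equation}\label{ngamma}
U(\rho)-u_0+(1+n)h(\rho)\ge5(1+n)\gamma\quad\text{on }[0,\bar\rho].
\end{equation}
Choose $\eps'>0$ such that $|w-w_0|\le\eps'$ implies $|z(w)-u_0|\le\eps_0$. The function $R(u,w)$ is continuous, is strictly decreasing in $w$, and vanishes at $(u_0,w_0)$. So there are $\eps\in(0,\min(\gamma,\eps_0)]$ and $\gamma'>0$ such that
\begin{equation}\label{relax}
\pm R\le-\gamma'\quad\text{if }|u-u_0|\le\eps\text{ and }\pm(w-w_0)\ge\eps'.
\end{equation}
Let $L_1:=4+2\bar u/\gamma$, $L_2:=(2\bar u+h(\bar\rho))/\gamma'$ and $L:=L_1+L_2+2$. By Lemma \ref{L2}, for every $\delta>0$ there is $t_1\le K(\delta)$ with $\int_{t_1}^{t_1+L}\!\int E^2\le\delta$.

We have $|\nabla Y|^4\le CE^2$. By Morrey's inequality, the oscillation of $Y$ on any trapezoid $\cT$ between the times $t_1$ and $t_1+L$ is at most $C\delta^{1/4}$. We fix $\delta$ so small that this is at most $\gamma/n$, and that $2\sqrt\delta\le\delta_1$.

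\medskip\noindent\textbf{Step 2.} Lower bound on $w$.

On such a trapezoid, let $y_0$ be a value of $Y$ and define
\[
m:=n(Y-y_0)+g(t),\qquad g(t):=\min\big(-\bar u-\gamma+\gamma(t-t_1),\ u_0+3\gamma\big).
\]
At $t=t_1$ we have $m\le-\bar u\le w$. Where $w<m$ we have $w-u_0\le4\gamma$, and (\ref{ngamma}) gives
\[
D_2(w-m)=U(\rho)-u_0+(1+n)h(\rho)-(1+n)(w-u_0)-g'\ge0.
\]
By (\ref{varm}), $w\ge m$ in $\cT\cap\{\rho>0\}$. As $\cT$ is arbitrary, $w\ge u_0+2\gamma$ on $\{\rho>0\}$ for $t_1+L_1\le t\le t_1+L$.

\medskip\noindent\textbf{Step 3.} Conclusion.

Let $T_0:=t_1+L-1$. By Lemma \ref{DG}, $\rho>0$ and $|u-u_0|\le\eps$ for $T_0-L_2\le t\le T_0$. On this time interval we use (\ref{varm}) and (\ref{relax}) with the levels $w_0\pm(\eps'+\gamma'(T_0-t))$. This gives $|w-w_0|\le\eps'$ at $t=T_0$. Hence $(u,w)\in\cB_{\eps_0}$ at that time, and at all later times by Lemma \ref{box}.
\end{proof}

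\section{An interior gradient estimate}\label{s5}

We state the estimate for all constant flows close to $\rho_0$, since this is needed for (\ref{conv}).

\begin{proposition}\label{bern}
Let $\rho_1$ be such that $u_1:=U(\rho_1)$ satisfies $|u_1-u_0|\le\eps_0$. Let $L\ge1$, $y_0\in\R$ and $0<\mu\le\bar\mu$. Suppose that on
\[
\cC:=\{T-L^2\le t\le T,\ |x-x_0-f'(\rho_1)(t-T)|\le L\}
\]
we have $(u,w)\in\cB_{\eps_0}$ and $|Y_1-y_0|+|Z_1-y_0|+|P_1-y_0|\le\mu$. Then
\[
E_1:=|\rho-\rho_1|+|u-u_1|\le C(\bar\mu)\frac\mu L\quad\text{for }t=T,\ |x-x_0|\le L/2.
\]
\end{proposition}

\begin{proof}
In this proof we write $Y,Z,P$ for $Y_1-y_0$, $Z_1-y_0$, $P_1-y_0$. We set $\hat u:=u-u_1$, $\hat z:=z(w)-u_1$ and $\ell:=\rho_1h'(\rho_1)$. The constants $C$ in Steps 1 and 2 do not increase when $\eps_0$ is reduced.

\medskip\noindent\textbf{Step 1.} The auxiliary functions.

By Lemma \ref{ident} and (\ref{ab1}),
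\begin{equation}\label{lin}
\begin{aligned}
D_1Z&=\alpha(P-Z)+O(E_1^2),&\qquad\lambda-f'(\rho_1)&=-\alpha\ell+O(E_1),\\
D_2P&=\beta(Z-P)+O(E_1^2),&u-f'(\rho_1)&=\beta\ell+O(E_1).
\end{aligned}
\end{equation}
Since $P-Z=h(\rho)-h(\rho_1)$ and $R=\alpha(\hat z-\hat u)$, we also have
\begin{equation}\label{coer}
E_1^2\simeq\hat u^2+\hat z^2\simeq(\hat u-\hat z)^2+(P-Z)^2.
\end{equation}
Considering $Z-Y$ and $P-Y$, we see that $E_1\le C\mu$.

Let $\phi\in C_c^\infty((-1,1)^2)$ be equal to $1$ on $[-\frac12,\frac12]^2$. For constants $\gamma,M\ge1$ to be chosen, define
\begin{gather*}
H(s):=M(\cosh(\gamma s)-1),\qquad\zeta_0:=M\gamma^2\cosh(\gamma\bar\mu),\\
\zeta_1:=\zeta_0+L^2\phi^2\Big(\frac{x-x_0-f'(\rho_1)(t-T)}L,\frac{t-T}{L^2}\Big),\qquad\zeta_2:=\zeta_1-\ell\,\partial_x\zeta_1,\\
\Xi_1:=\zeta_1\hat u^2+H(Z),\qquad\Xi_2:=\zeta_2\hat z^2+H(P).
\end{gather*}
We have $|\partial_x\zeta_1|\le C\sqrt{\zeta_1}$, so $\zeta_1/2\le\zeta_2\le2\zeta_1$ for large $M$. With $D:=\partial_t+f'(\rho_1)\partial_x$, the functions $\partial_x^2\zeta_1$, $D\zeta_1$ and $D\partial_x\zeta_1$ are bounded by $C$. On $[-\bar\mu,\bar\mu]$ we have $M\le H''\le\zeta_0$ and $|H'|\le H''/\gamma$.

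We can therefore fix $\Theta=C\zeta_0\mu^2$ such that $H(Y)\le\Theta/2$ in $\cC$, and $\Xi_1,\Xi_2\le\Theta$ near the base and the lateral sides of $\cC$.

\medskip\noindent\textbf{Step 2.} The differential inequalities.

By (\ref{ab}),
\[
D_1(\zeta_1\hat u^2)-\alpha(\zeta_2\hat z^2-\zeta_1\hat u^2)=\hat u^2\big[D_1\zeta_1-\alpha(\zeta_2-\zeta_1)\big]-\alpha\zeta_1(\hat z-\hat u)^2-\alpha(\zeta_2-\zeta_1)(\hat z^2-\hat u^2).
\]
By (\ref{lin}), the bracket is $O(1+E_1\sqrt{\zeta_1})$. The last term is at most $\frac12\alpha\zeta_1(\hat z-\hat u)^2+CE_1^2$. Next,
\[
D_1H(Z)-\alpha\big(H(P)-H(Z)\big)=-\alpha\big[H(P)-H(Z)-H'(Z)(P-Z)\big]+O\big(|H'(Z)|E_1^2\big).
\]
If $\gamma|P-Z|\le1$, then $H''$ varies by a factor at most $e$ between $Z$ and $P$. Adding the two identities, and using $\zeta_1\ge H''(Z)$ and (\ref{coer}), we get
\begin{equation}\label{bineq}
D_1\Xi_1-\alpha(\Xi_2-\Xi_1)\le E_1^2\left(C+CE_1\sqrt{\zeta_1}+\Big(\frac C\gamma-\frac1C\Big)H''(Z)\right).
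\end{equation}
The same bound holds for $D_2\Xi_2-\beta(\Xi_1-\Xi_2)$. Indeed, the two identities remain true when $(D_1,\alpha,\zeta_1,\hat u,Z)$ and $(D_2,\beta,\zeta_2,\hat z,P)$ are exchanged, and (\ref{lin}) gives $D_2\zeta_2-\beta(\zeta_1-\zeta_2)=O(1+E_1\sqrt{\zeta_1})$.

We take $\gamma=2C^2$, with $C$ as in (\ref{bineq}). We require $\eps_0$ to be so small that $\gamma|P-Z|\le1$. Where $\Xi_1,\Xi_2\le2\Theta$, we have $E_1\sqrt{\zeta_1}\le C\sqrt\Theta\le C(\bar\mu)\sqrt M$, whereas $H''\ge M$. So we can fix $M=M(\bar\mu)$ such that
\begin{equation}\label{sub}
D_1\Xi_1\le\alpha(\Xi_2-\Xi_1),\qquad D_2\Xi_2\le\beta(\Xi_1-\Xi_2)\qquad\text{where }\Xi_1,\Xi_2\le2\Theta.
\end{equation}

\medskip\noindent\textbf{Step 3.} Comparison.

The function $k\mapsto\Xi_1(x,t,k)=\zeta_1(k-u_1)^2+H(Y+k-u_1)$ is convex, and is at most $\Theta/2$ at $k=u_1$. Hence $\{k\in J_1:\Xi_1\le\Theta\}$ is an interval $[k^-,k^+]$, and $|\partial_k\Xi_1|\ge\Theta/(4|J_1|)$ wherever $\Xi_1\ge3\Theta/4$. In particular $k^\pm$ are Lipschitz in $(x,t)$. For small $\eps_0$, the function $(z(w)-u_1)^2$ is convex on $J_2$. In the same way, $\Xi_2$ then defines Lipschitz levels $m^\pm$.

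We check (\ref{nagumo}), with constants that may depend on everything. We have $(\Xi_1-\Theta)_++(\Xi_2-\Theta)_+=O(d)$, so we may assume that $\Xi_1,\Xi_2\le2\Theta$. Near a point where $\pm(u-k^\pm)>0$, we have $\Xi_1(x,t,k^\pm(x,t))=\Theta$. Differentiating this identity and using (\ref{sub}) gives
\[
\partial_k\Xi_1(x,t,k^\pm)\,D_1(u-k^\pm)=D_1\Xi_1+O(|u-k^\pm|)\le\alpha(\Xi_2-\Theta)_++O(d)=O(d).
\]
As $\pm\partial_k\Xi_1(x,t,k^\pm)$ is bounded below by a positive constant, this is the first line of (\ref{nagumo}). The second is obtained in the same way.

By Lemma \ref{comp2}, $\Xi_1,\Xi_2\le\Theta$ in $\cC$. Where $\phi=1$, this gives $L^2E_1^2\le C\Theta\le C(\bar\mu)\mu^2$.
\end{proof}

\section{Proof of the stability for large perturbations (Theorem \ref{main})}\label{s6}

If $\omega=0$, the solution is constant by (\ref{crude}), so we assume $\omega\neq0$. Let $T_0$ be given by Proposition \ref{enter}. By Proposition \ref{gauss},
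\begin{equation}\label{two}
|Z-Y_i(\xi)|+|P-Y_i(\xi)|\le KF_a(\xi,t)\quad\text{for }t\ge T_0.
\end{equation}
In particular $|Y|\le K$, that is $|\xi-(x-\lambda_*t)|\le K$.

\subsection{Proof of the localisation estimate}

For $t\le T_0+1$, (\ref{loc}) follows from (\ref{crude}). Let $T\ge T_0+1$ and $x_0\in\R$, and set
\[
L:=\sqrt{T-T_0},\qquad\xi_0:=x_0-\lambda_*T,\qquad y_0:=Y_i(\xi_0),\qquad\mu_0:=F_{a/2}(\xi_0,T)\le A.
\]
Let $\cC$ be the cylinder of Proposition \ref{bern} for $\rho_1=\rho_0$. On it $|\xi-\xi_0|\le L+K$. Therefore $(\xi-y)^2\ge\frac12(\xi_0-y)^2-(L+K)^2$, and
\[
F_a(\xi,t)+|Y_i(\xi)-y_0|\le K\mu_0.
\]
By (\ref{two}), $|Z-y_0|+|P-y_0|\le K\mu_0$ on $\cC$. It follows that $|\partial_xY|\le C|P-Z|\le K\mu_0$. Since $D_2Y=Z-Y$,
\[
\big|(\partial_t+\lambda_*\partial_x)Y+Y-y_0\big|\le K\mu_0\quad\text{in }\cC.
\]
On the base of $\cC$, (\ref{start}) gives $|Y-y_0|\le K\mu_0$. Integrating along the lines of slope $\lambda_*$ extends this bound to $\cC$. Proposition \ref{bern} now gives $E(x,T)\le KF_{a/2}(x_0-\lambda_*T,T)/\sqrt{1+T}$ for almost all $x$ near $x_0$. Since $x_0$ is arbitrary and $F_{a/2}$ is continuous, this proves (\ref{loc}) with $a/2$ in place of $a$.

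\subsection{Proof of the convergence to the diffusion wave}

For $\sigma\to\infty$ we use the variables $(X,s)$ defined by $(x,t)=(\sigma X+\lambda_*\sigma^2s,\sigma^2s)$, and we write $Y^\sigma(X,s):=Y(x,t)$. Then $\sigma(\rho-\rho_0)=-\rho_0\partial_XY^\sigma$, and $\sigma E\le K/\sqrt s$ by (\ref{loc}). In Steps 1 and 2, $(X,s)$ ranges in a compact subset of $\R\times(0,\infty)$, on which the constants may depend.

\medskip\noindent\textbf{Step 1.} Compactness.

Let $\tilde w:=w-w_0$ and let $Q$ be as in Lemma \ref{L2}. The definition of $Y$ and (\ref{arz}) give
\begin{equation}\label{AB}
\rho_0(\partial_t+\lambda_*\partial_x)Y=-Q-\rho R,\qquad\rho R=(\partial_t+\lambda_*\partial_x)(\rho\tilde w)+\partial_x\big(\rho(u-\lambda_*)\tilde w\big).
\end{equation}
Hence
\begin{equation}\label{resc}
\partial_s(\rho_0Y^\sigma+\rho\tilde w)=-\sigma^2Q-\partial_X\big(\sigma\rho(u-\lambda_*)\tilde w\big).
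\end{equation}
The functions $Y^\sigma$, $\partial_XY^\sigma$, $\sigma^2Q$ and $\sigma\tilde w$ are bounded. Mollifying (\ref{resc}) in $X$ at a scale $\delta\le1$, we get
\[
|Y^\sigma(X,s)-Y^\sigma(X,s')|\le K\big(\delta+|s-s'|/\delta+1/\sigma\big).
\]
So along a subsequence, $Y^\sigma\to\bar Y$ locally uniformly, and $\sigma^2Q\rightharpoonup\bar Q$ weakly-$*$ in $L^\infty_{\rm loc}$.

By the second identity in (\ref{AB}), $\sigma\rho R\to0$ in distributions. Since $R=W'(\rho_0)(\rho-\rho_0)-\tilde w+O(E^2)$, it follows that $\sigma\tilde w\rightharpoonup-\rho_0W'(\rho_0)\partial_X\bar Y$. As $\nu=\rho_0b_0W'(\rho_0)$, the limit of (\ref{resc}) is
\[
\partial_s\bar Y=\nu\partial_X^2\bar Y-\bar Q/\rho_0.
\]
By interior regularity for the heat equation with a bounded source, $\partial_s\bar Y$ and $\partial_X^2\bar Y$ belong to $L^p_{\rm loc}$ for all $p<\infty$. Moreover $\partial_X\bar Y$ is continuous and
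\begin{equation}\label{taylor}
|\bar Y(X,s)-\bar Y(X_0,s_0)-\partial_X\bar Y(X_0,s_0)(X-X_0)|\le K\big(|X-X_0|+|s-s_0|^{1/2}\big)^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 2.} Uniform convergence of the gradient.

Fix $(X_0,s_0)$, let $g:=\partial_X\bar Y(X_0,s_0)$, and take $\rho_1:=\rho_0(1-g/\sigma)$. Then
\[
\rho_1Y_1=\rho_0(Y^\sigma-gX)+\sigma^2Q(\rho_1)s,\qquad\sigma^2Q(\rho_1)\le K.
\]
For small $\delta>0$, consider the cylinder $\cC$ with $L=\delta\sigma$ whose top is centred at the point $(X_0,s_0)$. Since $f'(\rho_1)=\lambda_*+O(1/\sigma)$, it is contained in $\{|X-X_0|\le2\delta,\ |s-s_0|\le\delta^2\}$. By (\ref{taylor}), the oscillation of $Y_1$ on $\cC$ is at most $K\delta^{3/2}+o(1)$. Also $Z_1-Y_1$ and $P_1-Y_1$ are $O(1/\sigma)$. Proposition \ref{bern} gives
\[
\sigma E_1\le K\delta^{1/2}+o(1)/\delta\quad\text{for }s=s_0,\ |X-X_0|\le\delta/2,
\]
uniformly in $(X_0,s_0)$. We let $\sigma\to\infty$ and then $\delta\to0$. With $\bar\theta:=-\rho_0\partial_X\bar Y$, we obtain
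\begin{equation}\label{unif}
\sigma(\rho-\rho_0)\to\bar\theta,\qquad\sigma(u-u_0)\to U'(\rho_0)\bar\theta
\end{equation}
in $L^\infty_{\rm loc}(\R_X)$, locally uniformly in $s>0$. In particular $\bar Q=-\frac12f''(\rho_0)\bar\theta^2$.

\medskip\noindent\textbf{Step 3.} Identification of the limit.

We now have $\partial_s\bar Y=\nu\partial_X^2\bar Y+\frac12\rho_0f''(\rho_0)(\partial_X\bar Y)^2$. So $\exp(\rho_0f''(\rho_0)\bar Y/(2\nu))$ is a bounded solution of the heat equation on $\R\times(0,\infty)$. Passing to the limit in (\ref{two}) gives
\[
|\bar Y(X,s)-Y_i(\pm\infty)|\le Ke^{-aX^2/s}\quad\text{for }\pm X>0,
\]
and $Y_i(+\infty)-Y_i(-\infty)=-m_0/\rho_0$. Bounded solutions of the heat equation are determined by their initial values. Thus $\bar\theta(X,s)=\theta(X+\lambda_*s,s)$, with $\theta$ given by (\ref{theta}), and (\ref{unif}) holds without extracting a subsequence.

We take $s=1$, so that $\sigma=\sqrt t$, and bound $\sigma E$ on $\{|X|\ge2\}$ with (\ref{loc}). The part $|y|\le\sigma$ of the integral contributes at most $Ke^{-X^2/C}$. The rest has norm at most $K\int_{|y|>\sigma}\omega\to0$ in $L^1(\R_X)\cap L^\infty(\R_X)$. So (\ref{unif}) holds in $L^1\cap L^\infty$ at $s=1$. In the original variables, this is (\ref{conv}). \qed

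\section{Proof of the criterion (Theorem \ref{sharp})}\label{s7}

Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Suppose that (i) fails. Since $\Delta(\rho_0,\rho_0)\neq0$ and $\Delta(1^-,\rho_0)=+\infty$, there is $\rho_S\in(\rho_0,1)$ with $\Delta(\rho_S,\rho_0)=0$. We construct a solitary wave. It is the jamiton of infinite length of \cite{SFKR} with sonic density $\rho_S$.

Let $j:=c(\rho_S)$ and $s:=U(\rho_S)-\rho_Sh'(\rho_S)$. Then $f(\rho_S)=j+s\rho_S$, and by (\ref{Delta}) also $f(\rho_0)=j+s\rho_0$. We look for a solution with $\rho=\varrho(x-st)$ and $u=s+j/\rho$. The first equation of (\ref{arz}) then holds, and
\[
w=\hat w(\rho):=s+\frac j\rho+h(\rho),\qquad\hat w'(\rho)=\frac{c(\rho)-j}{\rho^2}.
\]
Where $\varrho$ is smooth, the second equation holds if
\begin{equation}\label{ode}
\varrho'=\frac{\varrho^2\,(f(\varrho)-j-s\varrho)}{j\,(c(\varrho)-j)}.
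\end{equation}
By (\ref{hyp}), the numerator has simple zeros at $\rho_0$ and $\rho_S$. It is positive between them and negative above $\rho_S$. The denominator is increasing, with a simple zero at $\rho_S$. The right side of (\ref{ode}) is therefore $C^1$ on $[\rho_0,1)$, is negative on $(\rho_0,1)$, and has a simple zero at $\rho_0$.

The function $\hat w$ decreases on $(0,\rho_S)$ and then increases to $+\infty$. So there is $\rho_+\in(\rho_S,1)$ with $\hat w(\rho_+)=\hat w(\rho_0)=w_0$. We let $\varrho=\rho_0$ on $(-\infty,0)$, and on $(0,\infty)$ we solve (\ref{ode}) with $\varrho(0)=\rho_+$. This profile decreases exponentially to $\rho_0$, so $\omega\in L^1$.

Across the jump, $\rho(u-s)=j$ and $w=w_0$ are continuous, which gives (E1). At the jump, (E2) reduces to Kruzhkov's conditions for the concave flux $\rho(w_0-h(\rho))$. They hold because the density jumps upwards. Thus (iv) fails.

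For the last assertion, suppose that $\rho\le\bar\rho$ for $t\ge t_0$, with $\bar\rho\in(\rho_0,\rho_S)$. The proof of (\ref{crude}) uses only $W'(\rho_0)>0$, so the envelope of the perturbation at the time $t_0$ is integrable. Its mass is still $m_0$. Theorem \ref{main} applies from $t_0$ on, and (\ref{conv}) is unaffected by a fixed shift in time. \qed

\section{Proof of the existence result (Proposition \ref{exist})}\label{s8}

We use the follow-the-leader approximation, as in \cite{AKMR}. In the Lagrangian variable $n=N(x,0)$, the initial values of $v:=1/\rho$, $u$ and $w$ are bounded and Lipschitz. We sample them at $n=j\eps$ for $|j|\le J:=\lceil\eps^{-2}\rceil$, and extend them periodically by even reflection about $j=\pm J$. We then solve the finite system
\[
\dot v_j=\frac{u_{j+1}-u_j}\eps,\qquad\dot w_j=U(\rho_j)-u_j,\qquad\rho_j:=\frac1{v_j},\qquad u_j:=w_j-h(\rho_j).
\]
It gives $\dot u_j=c(\rho_j)\dot v_j+U(\rho_j)-u_j$.

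\medskip\noindent\textbf{Step 1.} Uniform bounds.

Choose $\bar\rho<1$ such that $W(\bar\rho)=\max_{[0,\bar\rho]}W$ and $h(\bar\rho)\ge\sup w(\cdot,0)-\inf u(\cdot,0)$. Let $\dot k=U(\bar\rho)-k$ with $k(0)=\inf u(\cdot,0)$. The region where $u_j\ge k$ and $w_j\le k+h(\bar\rho)$ for all $j$ is invariant. Indeed, $\rho_j\le\bar\rho$ in it, so that $\dot u_j\ge\dot k$ when $u_j=k$, and $\dot w_j=W(\rho_j)-w_j\le\dot k$ when $w_j=k+h(\bar\rho)$. This gives the bounds of the statement. Since $\dot v_j$ is bounded for fixed $\eps$, the solution is global.

\medskip\noindent\textbf{Step 2.} One-sided bounds and absence of vacuum.

Let
\[
y_j:=v_j+\dot v_j,\qquad g_j:=v_j+\frac{w_{j+1}-w_j}\eps=y_j+\frac{h(\rho_{j+1})-h(\rho_j)}\eps.
\]
Since $|U'|\le Ch'$ on $(0,\bar\rho]$, there are $\vartheta_j(t)\in[0,C]$ such that
\[
\dot g_j=\frac{U(\rho_{j+1})-U(\rho_j)}\eps=\vartheta_j(y_j-g_j),\qquad\dot y_j=\dot g_j+\frac{c(\rho_{j+1})(y_{j+1}-v_{j+1})-c(\rho_j)(y_j-v_j)}\eps.
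\]
Let $L(t):=L_0e^{bt}$, where $b\ge1$ and $L_0$, independent of $\eps$, exceeds all $|v_j|,|y_j|,|g_j|$ at $t=0$. We claim that $v_j,y_j,g_j<L$ for all times if $b$ is large.

As long as this holds, $\int_0^ty_j\ge-v_j(0)$ gives $\int_0^t(y_j)_-\le2L$. Since $\frac d{dt}(g_j)_-\le C(y_j)_-$, we get $g_j\ge-CL$. Consider the first time at which one of the quantities reaches $L$. If $v_j=L$ then $\dot v_j\le0$, and if $g_j=L$ then $\dot g_j\le0$. If $y_j=L$, then $y_j\ge g_j$, so $\rho_{j+1}\le\rho_j$ and
\[
c(\rho_{j+1})(y_{j+1}-v_{j+1})\le c(\rho_{j+1})(L-v_{j+1})\le c(\rho_j)(L-v_j).
\]
Hence $\dot y_j\le\dot g_j\le CL$, with $C$ independent of $b$. For $b>C$ all three cases are impossible, which proves the claim.

\medskip\noindent\textbf{Step 3.} Passage to the limit.

On bounded time intervals, uniformly in $\eps$, the quantities $v_j$ and $|w_{j+1}-w_j|/\eps$ are bounded, and $(u_{j+1}-u_j)/\eps$ is bounded above. The piecewise constant interpolants are therefore bounded in $BV_{\rm loc}$, and uniformly Lipschitz in time with values in $L^1_{\rm loc}$. By Helly's theorem, a subsequence converges in $C([0,T],L^1_{\rm loc})$ for all $T$. In the limit, $\partial_tv=\partial_nu$ and $\partial_tw=R$.

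Let $e_j:=(v_j-1/r_j)_+$ with $r_j:=h^{-1}(w_j-k)$, and $e_j:=0$ if $w_j\le k$. Then $e_j>0$ exactly when $u_j>k$, and
\[
\dot e_j=\mathbf 1_{\{u_j>k\}}\Big(\dot v_j+\frac{\dot w_j}{c(r_j)}\Big)\le\frac{(u_{j+1}-k)_+-(u_j-k)_+}\eps+\mathbf 1_{\{u_j>k\}}\frac{\dot w_j}{c(r_j)}.
\]
This passes to the limit for all $k$ such that $\{u=k\}$ is negligible. It then holds for every $k$, by approximation from above.

The change of variables $dx=v\,dn+u\,dt$ is bi-Lipschitz on bounded time intervals. It turns an inequality $\partial_tF_1+\partial_nF_2\le S$ into $\partial_t(\rho F_1)+\partial_x(\rho uF_1+F_2)\le\rho S$, and likewise for equalities (see \cite{Wa}). We obtain (E1), and (E2) with the sign $+$. The continuity in time follows from (E1) and the $BV$ bound.

Where $w-k$ is bounded below by a positive constant, we have $\eta_k^-=\eta_k^+-1+\rho/r$ and $q_k^-=q_k^+-k+\rho u/r$. Adding (E1) with $G(w)=1/h^{-1}(w-k)$ gives (E2) with the sign $-$ whenever $\{u=k\}$ is negligible. The remaining values of $k$ follow by approximation from below. \qed

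\end{document}
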